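# Backbending vs. latent heat in the microcanonical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** A backbend of the microcanonical caloric curve is often read as the finite-size mark of a first-order transition. It is proved here that the Ising model, which has no latent heat, shows a backbend on every sufficiently large periodic lattice of even side $L$. This holds for the nearest-neighbour model in dimensions $d\ge100$, and for a finite-range version in every $d\ge5$. In the nearest-neighbour case the Maxwell construction gives an apparent latent heat of exact order $L^{-d/2}$ and a convex intruder of depth of order one. The depth grows at least like $\frac14\ln z$ with the coordination number $z$, so no fixed threshold on it repairs the criterion. For $d\to\infty$ the onset of the backbend is obtained in closed form.

---

In the thermodynamic limit the entropy of a system with short-range forces is concave. The entropy $S(E)=\ln W(E)$ of a finite system need not be, and Gross and Madjet [1] proposed to classify transitions by this difference. A convex intruder in $S$ is taken to signal a transition of first order, whose temperature, latent heat and surface tension follow from the Maxwell construction. They supported this by simulations of the 10-state Potts model and of metal clusters. We prove that the signal also occurs at a continuous transition, and we determine what the construction returns there.

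An intruder lies below a straight segment $[E_1,E_3]$ of the concave hull of $S$. The slope of the segment is $\beta_{tr}$, and the apparent latent heat of $N$ spins is $q_{lat}=(E_3-E_1)/N$. The depth $\Delta S$ is the largest distance of $S$ below the segment. At $\beta_{tr}$ the canonical distribution $P(E)\propto W(E)e^{-\beta E}$ has two peaks of equal height, and a valley lower by the factor $e^{-\Delta S}$.

Such peaks have been seen at continuous transitions. Behringer and Pleimling [2] analysed them in the Baxter–Wu and 4-state Potts models, and Prellberg and Owczarek [3] in four-dimensional polymer collapse. The closest work is that of Lundow and Markström [4]. They found two peaks in the periodic five-dimensional Ising model, at a distance $\sim L^{-5/2}$ in energy per spin, and suggested that these persist for all $L$. All this evidence is numerical or phenomenological. We know of no earlier proof of a persistent intruder at the critical point of a short-range Ising or Potts ferromagnet.

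Place $m$ spins $\sigma_x=\pm1$ on each site of the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, and couple any two spins on neighbouring sites:

$$H=-\sum_{x\sim y}\sigma_x\sigma_y . \tag{1}$$

There are $N=mL^d$ spins, each with $z=2dm$ neighbours. For $m=1$ this is the ordinary Ising model, i.e. the Potts model with two states. For every $m$ the bulk free energy is differentiable at all temperatures [5], so *there is no latent heat*. Throughout we assume

$$d\ge100,\qquad\text{or}\qquad 5\le d<100\ \text{ and }\ m\ge 240\,d^3/(d-4). \tag{2}$$

The energy levels lie in $-zN/2+4\mathbb Z$. The caloric curve and its slope are

$$\beta_\mu(E)=\frac{S(E+4)-S(E)}4,\qquad \beta_\mu'(E)=\frac{\beta_\mu(E)-\beta_\mu(E-4)}4 .$$

The specific heat is negative where $\beta'_\mu>0$. Let $\chi=\langle M^2\rangle/N$ with $M=\sum_x\sigma_x$. It increases from $1$ to $N$ with $\beta$. Define $\beta_0$ by $\chi(\beta_0)=\sqrt N/2$, and put $\beta_*=\beta_0+2/(z\sqrt N)$. Positive constants $c,C$ may depend on $d$ and $m$ unless they are called absolute. They never depend on $L$. The following statements hold for all sufficiently large even $L$.

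**(I)** *Within $C\sqrt N$ of $\langle H\rangle_{\beta_0}$ there is an energy interval of length at least $c\sqrt N$ on which every level is occupied and $\beta_\mu'\ge c/N$.*

**(II)** *For $m=1$, with $\beta_c$ the bulk critical point, the Maxwell segment over this interval satisfies*

$$|\beta_{tr}-\beta_c|\le CL^{-d/2},\qquad cL^{-d/2}\le q_{lat}\le CL^{-d/2},\qquad c\le\Delta S\le C . \tag{3}$$

**(III)** *Some occupied level within $C\sqrt N$ of $\langle H\rangle_{\beta_0}$ lies at least $\frac14\ln z-\frac12\ln\ln z-C_0$ below the concave hull, where $C_0$ is absolute.*

For the shape of the curve put $\Omega=\sqrt{zN/2}$, $E_*=\langle H\rangle_{\beta_*-1/\Omega}-\Omega/2$, $y=(E_*-E)/\Omega$, and

$$F(y)=\int_0^\infty w^{-1/2}e^{-(y-w)^2/2}\,dw,\qquad g=F'/F . \tag{4}$$

**(IV)** *Given $Y,\epsilon>0$, if $d$ is large enough then for every $m$, all large even $L$ and $|y|\le Y$,*

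$$|\Omega(\beta_\mu-\beta_*)+g(y)|\le\epsilon,\qquad |\Omega^2\beta_\mu'-g'(y)|\le\epsilon . \tag{5}$$

*The function $g'$ has exactly one zero $y_0\ge\sqrt2$, and is positive for $y>y_0$.*

The picture behind (4) is the zero-mode picture of Brézin and Zinn-Justin [6]. The energy consists of a term proportional to $M^2$ and a small Gaussian remainder. The square of a nearly Gaussian $M$ has a density $\propto w^{-1/2}$ times an exponential, and $-\frac12\ln w$ is convex. The proof does not assume this picture. It estimates the canonical variance of the energy and shows that no concave entropy is compatible with the result.

We begin with the known inequalities that are needed. Put $K=z\beta$ and $U=-H/z=\frac12\sum_{x,y}D_{xy}\sigma_x\sigma_y$, where $D$ is the adjacency matrix divided by $z$. By Griffiths' inequalities [7] the entries $G_{xy}=\langle\sigma_x\sigma_y\rangle$ are nonnegative and increase with $K$.

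Plane waves that are constant on each site are eigenvectors of both $D$ and $G$. The eigenvalues are $\hat D(k)=d^{-1}\sum_j\cos k_j$ and $\hat G(k)$, with $\hat G(0)=\chi$. The matrix $D$ vanishes on the orthogonal complement of these waves. Simon's inequality [8] and the infrared bound [9], the latter applied to the total spins of the sites, read

$$G_{xy}\le\delta_{xy}+K(DG)_{xy},\qquad \hat G(k)\le\frac1{K(1-\hat D(k))}\quad(k\ne0). \tag{6}$$

The connected four-point function obeys the bounds of Lebowitz [10] and Aizenman [11],

$$0\ \ge\ u_4(x_1,x_2,x_3,x_4)\ \ge\ -2\sum_x G_{x_1x}G_{x_2x}G_{x_3x}G_{x_4x}. \tag{7}$$

The small parameter is a number $b$, independent of $L$, such that

$$\frac1N\sum_{k\ne0}\frac{\hat D^2}{(1-\hat D)^2}\le b,\qquad \frac1z\le b\le0.0054 . \tag{8}$$

To find it, let $\mathbb E$ be the average over the $L^d$ momenta and put $r=\max_j|k_j|/2\pi$, with $|k_j|\le\pi$. Then $1-\hat D\ge8r^2/d$. The fraction of momenta with $0<r\le s$ is at most $(3s)^d$. Hence for $d>2p$

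$$\mathbb E\big[(1-\hat D)^{-p};\,k\ne0\big]\le\Big(\frac{9d}8\Big)^p\frac d{d-2p}. \tag{9}$$

For $d<100$ we take $b=(9d/8)^2d/((d-4)m)$, which satisfies (8) by (2).

For $d\ge100$ write $n=2d$. The odd moments of $\cos k_j$ vanish. Its even moments are at most $\frac12$, hence at most those of a Gaussian of variance $\frac12$. So $\mathbb E\hat D^{2j}\le(2j-1)!!\,n^{-j}$, and the odd moments of $\hat D$ vanish. Now use

$$\frac{X^2}{(1-X)^2}=\sum_{j=2}^{15}(j-1)X^j+X^{16}\,\frac{15-14X}{(1-X)^2}$$

with $X=\hat D$. The polynomial contributes at most $n^{-1}+9.4\,n^{-2}$. By Cauchy–Schwarz and (9) with $p=4$, the last term contributes at most

$$29\sqrt{31!!}\;n^{-8}\cdot0.331\,n^2\le2.7\,n^{-2}.$$

Thus $b=(1+13/n)/z\le0.005325$ is admissible. In both cases $zb$ is bounded by an absolute constant, and $zb\to1$ as $d\to\infty$.

Next we estimate the canonical fluctuations. The method is that of Aizenman [11] for $\chi$ and of Sokal [12] for the specific heat, with the zero mode kept apart. Put

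$$a=\chi/\sqrt N,\qquad v=\operatorname{Var}(U)/N,\qquad B=(GDG)_{xx}.$$

Writing four-point functions as pairings plus $u_4$ gives

$$\frac{d\chi}{dK}=\chi^2+\frac12\sum_{x_2,x_3,x_4}D_{x_3x_4}u_4,\qquad \operatorname{Var}U=\frac12\operatorname{tr}(DG)^2+\frac14\sum_{x_1,\dots,x_4}D_{x_1x_2}D_{x_3x_4}u_4 .$$

By (7) the two $u_4$ terms lie in $[-\chi^2B,0]$ and $[-NB^2/2,0]$ respectively.

By (6) and (8), $\operatorname{tr}(DG)^2\le\chi^2+Nb/K^2$. In the other direction, $\hat G^2\ge2\hat G-1$ and $\operatorname{tr}D^2G\ge\operatorname{tr}D^2=N/z$ give $\operatorname{tr}(DG)^2\ge\chi^2+N/z-2\chi$. Therefore

$$1-B\le-\frac{d}{dK}\frac1\chi\le1, \tag{10}$$

$$a^2+\frac1z-\frac{2a}{\sqrt N}-B^2\le2v\le a^2+\frac b{K^2}. \tag{11}$$

Two applications of the first inequality in (6) give $NB\le K\operatorname{tr}D^2(G+G^2)$. Since $\hat D^2/(1-\hat D)\le\frac12\hat D^2+\frac12\hat D^2/(1-\hat D)^2$, it follows from (6) and (8) that

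$$B\le K\big(a^2+a/\sqrt N\big)+b\,(1+1/K). \tag{12}$$

These bounds locate $K_0=z\beta_0$. Summing (6) over $y$ gives $K\ge1-1/\chi$. Since $B$ increases with $K$, integrating (10) from $0$ gives $K(1-B)\le1$. At $K=1.011$ we have $K(1-2b)>1$, so (12) forces $a\ge c$ there. From that point on $B<\frac12$ as long as $a\le\frac12$ and $K\le1.1$. By (10), $1/a$ then falls at a rate of at least $\sqrt N/2$. Hence

$$1-2/\sqrt N\le K_0\le1.011+C/\sqrt N . \tag{13}$$

To pass from variances to single energy levels, we must exclude structure in $W(E)$ on the scale of the level spacing. We claim that for $K\le2$ and $|\theta|\le\pi/4$, with $c$ absolute,

$$|\langle e^{i\theta H}\rangle|\le\exp\big[-cN\min(z\theta^2,z^{-3})\big]. \tag{14}$$

Let $n_x$ be the sum of the neighbours of $\sigma_x$, so that $H=-\sum_{x\text{ odd}}\sigma_xn_x$. Given the spins on one sublattice, those on the other are independent, with means $\tanh\beta n_x$. Each of them has a characteristic function of modulus at most $e^{-\gamma\sin^2\phi}$ at argument $\phi$, where $\gamma=\frac12\cosh^{-2}2$. Conditioning on the even spins gives

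$$|\langle e^{i\theta H}\rangle|\le\Big\langle\prod_{x\text{ odd}}e^{-\gamma\sin^2\theta n_x}\Big\rangle .$$

Now condition on the odd spins, and write $\langle\cdot\rangle'$ for the conditional average. The even spins are independent and each enters exactly $z$ factors. Finner's generalized Hölder inequality [13] therefore bounds the conditional average of the product by $\prod_x(\langle e^{-\gamma z\sin^2\theta n_x}\rangle')^{1/z}$. Moreover

$$\langle\sin^2\theta n_x\rangle'\ge\tfrac12\big(1-e^{-\gamma z\sin^22\theta}\big)\ge c\min(z\theta^2,1).$$

We use $e^{-s}\le1-s/2$ for $0\le s\le1$. If $|\theta|\le z^{-3/2}$, then $\gamma z\sin^2\theta n_x\le1$, and each factor is at most $e^{-cz\theta^2}$. Otherwise we first replace $\gamma z$ by $\gamma$, and each factor is at most $e^{-cz^{-3}}$. This proves (14). Fourier inversion gives in particular $P(E)\le C/\sqrt N$ for $K\le2$.

We can now let $L\to\infty$ at fixed $d$ and $m$. Put $u=(\langle H\rangle_{\beta_0}-E)/(z\sqrt N)$, and let $f_L(u)$ be $P(E)$ at $\beta_0$ divided by the spacing of the levels in $u$. By (11) these laws have bounded variance, so every sequence of sizes has a weakly convergent subsequence.

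Along it the characteristic functions converge, and by (14) they are dominated by a Gaussian on their period interval. Fourier inversion then shows that $f_L$ converges uniformly to a smooth density $f$, and that its difference quotients converge to the derivatives of $f$.

The limit $f$ is strictly positive. Given the even spins, $u$ is a sum of independent terms of size $O(N^{-1/2})$, with total variance

$$V=(z^2N)^{-1}\sum_{x\text{ odd}}n_x^2\cosh^{-2}\beta n_x\le\tfrac12 .$$

Its conditional mean is bounded in $L^2$, and $\langle V\rangle\ge\gamma/z$ because $\langle n_x^2\rangle\ge z$. By the central limit theorem, $f$ is a mixture of Gaussians in which positive variances have positive weight.

With $\rho(u)=f(u)e^{2u}$ we thus have, locally uniformly in $u$ and with two difference quotients,

$$S(E)=\text{const}_L+\beta_*E+\ln\rho(u)+o(1). \tag{15}$$

It suffices to prove (I)–(IV) along such subsequences. Indeed, sizes violating one of the statements with ever weaker constants would contain one.

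The coupling $K=z\beta_*-t/\sqrt N$ corresponds to the density $\rho(u)e^{-tu}/\mathcal L(t)$, where $\mathcal L(t)=\int\rho\,e^{-tu}du$. The value $t=2$ is $\beta_0$. For $t\ge2$ the variances are bounded by (11), so $\langle e^{su}\rangle_{\beta_0}$ is bounded for each $s\le0$. Hence the moments converge for $t>2$, and $v\to(\ln\mathcal L)''$.

By (10), $1/a$ is 1-Lipschitz in $t$, so we may assume that it converges too. We keep the names $a$ and $v$ for the limits. From (10)–(13), $a(2)=\frac12$, and for $t>2$

$$1-\bar B\le\Big(\frac1a\Big)'\le1,\qquad a^2+\frac1z-\bar B^2\le2v\le a^2+b,\qquad \bar B=1.011\,a^2+2b . \tag{16}$$

The first relation holds almost everywhere. Since $\bar B<0.27$, the function $a$ decreases from $\frac12$ to $0$.

To prove (I) we need a constraint that concavity imposes on canonical data. A log-concave density has skewness at most 2 in modulus [14, Lemma 2]. Exponential tilts preserve log-concavity, and $-v'$ is the third cumulant. *If $\ln\rho$ is concave, then $|v'|\le2v^{3/2}$, that is,*

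$$|v(t')^{-1/2}-v(t'')^{-1/2}|\le|t'-t''| . \tag{17}$$

This test detects an intruder without inverting the Laplace transform.

Choose $t'>t''>2$ with $a(t')=0.15$ and $a(t'')=0.4$. By (16) and $b\le0.0054$,

$$2v(t')\le0.0279,\qquad 2v(t'')\ge0.16-0.173^2>0.13 .$$

The left side of (17) therefore exceeds $8.46-3.93=4.53$. On the other hand,

$$t'-t''\le\int_{0.15}^{0.4}\frac{da}{a^2(0.989-1.011a^2)}\le\frac1{0.989}\Big[\frac1{0.15}-\frac1{0.4}+\frac{0.25\cdot1.011}{0.827}\Big]<4.523 .$$

So (17) fails. Since $\ln\rho$ is smooth, $(\ln\rho)''$ is bounded below by a positive number on some interval. By (15), $z^2N\beta_\mu'\to(\ln\rho)''$ there, and (I) follows.

For the depth (III), all constants in the following estimates are absolute. From (16), $0.73\,t\le1/a\le t$ and

$$0\le t-1/a\le\int_2^t\bar B\le C(1+bt).$$

Consequently

$$v(t)=\frac1{2t^2}+O(t^{-3}+b). \tag{18}$$

We may assume that $b$ is small, since otherwise (III) follows by enlarging $C_0$. Put $t_b=b^{-1/2}$, and shift the origin of $u$ so that its mean at $t_b$ is $1/(2t_b)$. Integrating (18) once shows that the mean at $t\le t_b$ is $1/(2t)+O(t^{-2}+\sqrt b)$. A second integration gives, after multiplying $\rho$ by a constant,

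$$c\,t^{-1/2}\le\mathcal L(t)\le C\,t^{-1/2}\qquad(3\le t\le t_b).$$

We use this to select three points.

- At $t_b$ the variance is $O(t_b^{-2})$, so half of the tilted mass lies in $|u|\le C/t_b$. Hence $\rho(u_1)\ge c\,t_b^{1/2}$ for some $|u_1|\le C/t_b$.
- Put $\ell=1/\ln t_b$. Then $\int_\ell^{2\ell}\rho\le e^2\mathcal L(1/\ell)\le C\ell^{1/2}$. Hence $\rho(u_2)\le C\ell^{-1/2}$ for some $u_2\in[\ell,2\ell]$.
- Fix an absolute $t_0$ so large that, for small $b$, the mean at $t_0$ lies in $[1/(3t_0),1/t_0]$ and the variance is at most $t_0^{-2}$. The inequalities of Cantelli and Chebyshev put mass at least $\frac1{37}-\frac1{100}$ in $[1/(6t_0),11/t_0]$. Hence $\rho(u_3)\ge c$ at some point $u_3$ of this interval.

For small $b$ we have $u_1<u_2<u_3$ and $(u_2-u_1)/(u_3-u_1)\le C\ell$. At $u_2$, the chord of $\ln\rho$ from $u_1$ to $u_3$ therefore has height at least $\frac12\ln t_b-C$. But $\ln\rho(u_2)\le\frac12\ln\ln t_b+C$. Since $t_b$ is comparable to $\sqrt z$, (15) gives (III).

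For the shape (IV), let $d\to\infty$, with any $m$ and any limit $\rho$ for each $d$. Put $t=\tau\sqrt{2z}$. The variable $y$ is $\sqrt{2z}\,u$ plus a constant, so the tilt is proportional to $e^{-\tau y}$. By (16) and $zb\to1$, the variance of $y$ satisfies

$$2zv\to1+\frac1{2\tau^2}$$

locally uniformly in $\tau>0$. By the choice of $E_*$, the mean of $y$ at $\tau=1$ is $-\frac12$.

The function $F$ has exactly this variance and this mean, because $\int Fe^{-\tau y}dy=\pi\sqrt{2/\tau}\,e^{\tau^2/2}$. The moment generating functions at $\tau=1$ thus converge near the origin, and the characteristic functions converge pointwise. By (14) they are bounded by $e^{-c\xi^2}$ with $c$ absolute. So the densities converge with two derivatives to a multiple of $F(y)e^{-y}$. With (15) this proves (5).

It remains to study $g$. Integration by parts gives $F''+yF'+\frac12F=0$, that is,

$$g'=-g(g+y)-\tfrac12 .$$

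Here $g+y>0$, since it is the mean of $w$ under the integrand of (4). At a zero of $g'$ we therefore have $g<0$, $g''=-g>0$ and $y=|g|+1/(2|g|)\ge\sqrt2$. So $g'$ has at most one zero, where it turns from negative to positive. It is negative at $y=0$. It cannot stay negative, because $F\sim\sqrt{2\pi/y}$ as $y\to\infty$, whereas a log-concave function tending to zero decays exponentially. This completes (IV).

Finally we prove (II), where $m=1$. Energies far from the critical region could affect the concave hull, so we also need control for $K>K_0$. We use two known results for $d\ge5$:

- On the torus, $\chi\le C/(K_c-K)$ for $K<K_c$, and $\chi(K_c)\ge c\sqrt N$. These are due to Liu, Panis and Slade [15], the first in combination with [11].
- With a field term $hM$ in the exponent, the bulk magnetization at $K_c$ is at most $Ch^{1/3}$. This is due to Aizenman and Fernández [16].

The first bound of [15] gives $K_0\ge K_c-C/\sqrt N$. The second, with (10) and (12), gives $K_0\le K_c+C/\sqrt N$.

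For $h>0$ the magnetization $\bar\sigma(K,h)$ per spin on the torus is at most its bulk value. Monotonicity under coverings is treated in general by Watanabe [17]; the case needed here has a short proof by standard tools [7, 18].

Take two independent copies $\sigma,\sigma'$ on a torus. Put $p=(\sigma+\sigma')/2$, $q=(\sigma-\sigma')/2$ and $A=\{x:p_x\ne0\}$. The law of $A$ is proportional to $Z_A(2\beta,2h)\,Z_{A^c}(2\beta,0)$, where $Z_A$ is the Ising partition function on $A$. By Griffiths' inequalities $Z_{A\cup\{x\}}/Z_A$ increases with $A$, so this law satisfies the FKG lattice condition. The conditional mean of $p_x$ also increases with $A$.

Reconnecting the two copies crosswise along a seam produces the torus with one side doubled. This only changes the sign of the $qq$ couplings on the seam. It multiplies the weight of $A$ by the random-cluster probability on $A^c$ that no open cycle crosses the seam an odd number of times. That factor increases with $A$. By the FKG inequality, doubling a side does not decrease the magnetization. Repeated doubling, and uniqueness of the Gibbs state for $h>0$, prove the claim.

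We extrapolate beyond $K_c$ as in [16]. The GHS inequality [19] gives $\partial_K\bar\sigma\le\bar\sigma\,\partial_h\bar\sigma$. Put $\mu=\bar\sigma(K_c+\delta,h)$ and $\varphi(r)=\bar\sigma(K_c+\delta-r,h+r\mu)$. Then $\varphi(0)=\mu$ and $\varphi'\ge(\mu-\varphi)\,\partial_h\bar\sigma$, so $\varphi\ge\mu$ on $[0,\delta]$. Hence

$$\mu\le\bar\sigma(K_c,h+\delta\mu)\le C(h+\delta\mu)^{1/3}.$$

For $h=N^{-3/4}$ and $\delta=s/\sqrt N$ this yields $\mu\le C_sN^{-1/4}$. In zero field $\langle\cosh hM\rangle\le e^{Nh\mu}$, and therefore

$$\chi(K_c+s/\sqrt N)\le C_s\sqrt N\qquad\text{for every fixed }s>0. \tag{19}$$

By (19) and the upper bound in (11), $\langle e^{su}\rangle_{\beta_0}$ is bounded in $L$ for every real $s$. Applying $P(E)\le C/\sqrt N$ at the couplings $K_0\pm s/\sqrt N$ gives, for all $u$,

$$\ln f_L(u)\le C_s-s|u| .$$

The concave hull of $\ln f_L$ obeys the same bound, and by (15) it is bounded below on compact sets. So its slope is bounded on compact sets, say by $C_1$ on the interval found in (I). At an endpoint $u'$ of the segment over that interval,

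$$-C-C_1|u'|\le\ln f_L(u')\le C_s-s|u'| .$$

The choice $s=C_1+1$ bounds $|u'|$. The slope, length and depth of the segment are thus bounded in the variable $u$, which gives the three upper bounds in (3). The lower bounds follow from (I): the segment covers an interval of length $c\sqrt N$ on which $\beta_\mu'\ge c/N$. This proves (II).

**Conclusion:** A backbending caloric curve does not imply a transition of first order, even if it persists to arbitrarily large sizes. Nor does a convex intruder deeper than any prescribed constant. The Ising model produces both without a latent heat. What separates it from a first-order system is the dependence on size (Table I). Its apparent latent heat vanishes and its intruder does not deepen with $L$, so the test of Lee and Kosterlitz [20], which asks for a growing barrier, classifies it correctly.

The proof does not reach the nearest-neighbour model for $5\le d<100$, and in particular not the case $d=5$ simulated in [4]. It says nothing about $d\le4$. Whether the coefficient $\frac14$ in (III) is sharp is also left open.

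| | First-order reading of [1] | Ising model, $d\ge100$ (proved here) |
|---|---|---|
| Backbend at large $L$ | yes | yes |
| $\beta_{tr}$ | tends to the transition point | $\beta_c+O(L^{-d/2})$ |
| $q_{lat}$ | tends to a positive limit | of order $L^{-d/2}$ |
| $\Delta S$ | of order $L^{d-1}$ | of order $1$ |
| Apparent surface tension $\Delta S/2L^{d-1}$ | tends to a positive limit | of order $L^{1-d}$ |

*Table I. Results of the Maxwell construction on a periodic lattice of side $L$.*

---

[1] D. H. E. Gross and M. E. Madjet, *Microcanonical vs. canonical thermodynamics*, arXiv preprint (November 1996).

[2] H. Behringer and M. Pleimling, Phys. Rev. E **74**, 011108 (2006); cond-mat/0606283.

[3] T. Prellberg and A. L. Owczarek, *Four-dimensional polymer collapse II*, cond-mat/9907434.

[4] P. H. Lundow and K. Markström, Nucl. Phys. B **845**, 120 (2011); arXiv:1010.5958.

[5] A. Raoufi, Ann. Probab. **48**, 760 (2020); arXiv:1710.07608, Corollary 2.

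[6] E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985).

[7] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Ch. 3.

[8] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[9] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[10] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[11] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[12] A. D. Sokal, Phys. Lett. A **71**, 451 (1979).

[13] H. Finner, Ann. Probab. **20**, 1893 (1992).

[14] S. Bubeck and R. Eldan, *The entropic barrier: a simple and optimal universal self-concordant barrier*, arXiv:1412.1587.

[15] Y. Liu, R. Panis and G. Slade, *The torus plateau for the high-dimensional Ising model*, arXiv:2405.17353, Corollary 1.3 and Proposition 1.7.

[16] M. Aizenman and R. Fernández, J. Stat. Phys. **44**, 393 (1986).

[17] Y. Watanabe, *A covering conjecture for the first Lee–Yang zero of the ferromagnetic Ising model*, arXiv:2612.02542.

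[18] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[19] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[20] J. Lee and J. M. Kosterlitz, Phys. Rev. Lett. **65**, 137 (1990).
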